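\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\nn}{\nonumber}
\newcommand{\sabs}{\sigma_{\text{abs}}}
\newcommand{\scl}{\sigma_{\text{cl}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\noindent
{\bf\Large \textsf{Fermion absorption by a Schwarzschild black hole: \\
a sharp lower bound and the effect of spin precession}}

\vspace{0.4cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two results are proved for the cross section $\sabs$ with which a
Schwarzschild black hole of mass $M$ captures Dirac particles of mass
$m$, energy $E$ and speed $v$. First, $\sabs>2\pi M^2/v$ for every mass
and energy, and the constant is optimal at every speed. Second, $\sabs$
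has an expansion about the classical value to all orders in $1/(ME)$,
with errors uniform in $0<v\le1$. We obtain the first two corrections
in closed form. The $n$th harmonic of the leading oscillation carries a
factor $\cos(n\pi\sqrt{1-3M/r_c})$, set by geodetic precession on the
critical orbit $r=r_c$. As $v\to0$ this factor removes every odd
harmonic and the frequency of the oscillation doubles. The leading
non-oscillating correction is negative at all speeds.
\end{abstract}

\begin{center}
PACS numbers: 04.70.Bw, 04.62.+v, 03.65.Pm, 03.65.Sq
\end{center}

\section{Introduction}

A classical particle falls into a black hole when its angular momentum
is below a critical value. Quantum mechanics replaces this sharp
threshold with a set of transmission probabilities, which also shape
the spectrum of Hawking radiation~\cite{haw}. The resulting cross
section depends on the mass and spin of the particle, neither of which
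affects a geodesic of given initial velocity.

Unruh~\cite{unr} found a low-energy approximation to the cross section
for massive Dirac particles. Doran, Lasenby, Dolan \&
Hinder~\cite{DLDH} then computed it numerically over a range of masses
and energies (see also~\cite{DDL}). They observed mass-dependent
oscillations about the classical value, like those found by
Sanchez~\cite{san} for scalar waves. From Unruh's formula and their own
curves they also identified $2\pi M^2$ as the least value that the
cross section can approach.

The oscillations have since been explained for bosons. D\'ecanini,
Esposito-Far\`ese \& Folacci~\cite{DEF} traced them to Regge poles of
the photon sphere. Finer structure was obtained in~\cite{DFR}, and
massive scalars were treated in~\cite{DFR2} and by Benone, de Oliveira,
Dolan \& Crispino~\cite{BODC}. Ould El Hadj~\cite{OEH} derived the
oscillating and smooth corrections for massless spins $0$, $1$ and $2$.
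Giataganas, Kehagias \& Riotto~\cite{GKR} summed all the leading
harmonics for a massless scalar. A recent review is~\cite{KZ}. In a
separate line of work, Visser~\cite{vis} and Boonserm \&
Visser~\cite{BV} proved lower bounds on individual transmission
probabilities, which have been applied to massive
fermions~\cite{BCNW}. We know of no proof of the minimum proposed
in~\cite{DLDH}, and of no formula for the oscillations seen there that
accounts for the spin-orbit coupling of a massive particle.

In this paper we supply both. We prove a bound stronger than the
proposed minimum,
\begin{equation}
\sabs>\frac{2\pi M^2}{v},\qquad v=\frac pE,\qquad p=\sqrt{E^2-m^2},
\label{bound}
\end{equation}
for all $E>m\ge0$, and show that it is sharp at each $v$. We also
derive the complete short-wavelength expansion of $\sabs$, with error
estimates that hold uniformly from slow particles to massless ones.

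The expansion is expressed in terms of the unstable circular orbit that
separates capture from escape. Its radius and angular momentum, and the
classical cross section, are
\begin{equation}
r_c=2M+\frac{4M}{1+\sqrt{1+8v^2}},\qquad
L=\frac{E\sqrt{Mr_c^3}}{r_c-2M},\qquad
\scl=\frac{\pi L^2}{p^2}.
\label{orbit}
\end{equation}
Since $4ME\le L\le\sqrt{27}ME$, the limit of large $L$ includes both
high energy and large coupling $\alpha=Mm$. We also need
\begin{equation}
\beta=\sqrt{6M/r_c-1},\qquad \gamma=\sqrt{1-3M/r_c}.
\label{betagamma}
\end{equation}
Here $\beta$ is the instability exponent of the orbit per radian, and
$2\pi\gamma$ is the angle through which a gyroscope turns in one
revolution, relative to the radial direction.

We first reduce the radial equation to a form with a single real
barrier, and derive three general estimates for it. We then treat low
energies and short wavelengths in turn. The partial waves are summed in
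section~\ref{sec-results}. Throughout $G=\hbar=c=1$, and in the
derivations $M=1$. The letters $C$ and $c$, without subscripts, denote
positive constants independent of $E$, $m$ and the angular mode.

\section{The Dirac equation}
\label{sec-dirac}

Angular modes are labelled by a nonzero integer $\kappa$, with
$\kappa=1$ the $s$-wave, as in~\cite{DLDH}. We put $k=|\kappa|$ and
$\mu=\pm m/E$, where the sign is that of $\kappa$, so that $|\mu|<1$.
The exterior is parametrised by $\tau>0$, with
\begin{equation}
r=1+\cosh\tau,\qquad f=1-2/r,\qquad z=\sqrt f=\tanh(\tau/2).
\end{equation}
In the static frame the radial equations~\cite{unr,cha} are
\begin{equation}
\frac{d}{d\tau}\begin{pmatrix}u_1\\u_2\end{pmatrix}
=\begin{pmatrix}k&a\\-b&-k\end{pmatrix}
\begin{pmatrix}u_1\\u_2\end{pmatrix},\qquad
a=\frac{Er}{z}(1+\mu z),\quad b=\frac{Er}{z}(1-\mu z).
\label{radial}
\end{equation}
For $\kappa<0$ we have made the exchange $(u_1,u_2)\to(u_2,-u_1)$. The
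solution that is regular on the future horizon is purely ingoing there.
If $T_\kappa$ is its ratio of absorbed to incident flux,
then~\cite{unr,DLDH}
\begin{equation}
\sabs=\frac{\pi}{p^2}\sum_{\kappa\ne0}|\kappa|\,T_\kappa .
\label{sum}
\end{equation}

Now define
\begin{equation}
\rho=\sqrt{1-\mu^2f},\qquad y=\frac{1-f}{\rho^2}\in(0,1),\qquad
\delta=\frac{\mu y}{4},\qquad w=\frac{z}{r\rho}.
\end{equation}
These satisfy $\sqrt{ab}=E/w$ and $\partial_\tau\ln(b/a)=-4\delta$. The
substitutions $U=(b/a)^{1/4}u_1$, $V=(a/b)^{1/4}u_2$ and
$ds=(E/w)\,d\tau$ therefore give
\begin{equation}
\frac{d}{ds}\begin{pmatrix}U\\V\end{pmatrix}
=\begin{pmatrix}W&1\\-1&-W\end{pmatrix}
\begin{pmatrix}U\\V\end{pmatrix},\qquad
W=\frac{(k-\delta)\,w}{E},
\label{normal}
\end{equation}
on $-\infty<s<\infty$. Chandrasekhar~\cite{cha} reached a system of
this type by a rotation of the spinor. The rescaling used here has the
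advantage that $W$ vanishes at both ends, which will give estimates
uniform in $v$. The spin-orbit coupling is contained in $\delta$.

The function $w$ has just one critical point, where $\rho^2=1/(r-2)$.
This point is $r=r_c$, and $\max w=E/L$. We need to know that $W$ also
has a single peak. Using $(1-f)\,\partial_fy=-y(1-\mu^2y)$ and
$k-\delta\ge3k/4$, we find
\begin{equation}
\frac1{2f}-\frac{4}{3(1-f)}\le\partial_f\ln W\le
\frac1{2f}-\frac{1}{6(1-f)}.
\label{slope}
\end{equation}
Moreover $W\propto f^{1/2}(1-f)\rho^{-3}[4k\rho^2-\mu(1-f)]$, so
\begin{equation}
(1-f)^2\partial_f^2\ln W=-\frac{(1-f)^2}{2f^2}-1+\frac32\mu^4y^2
-\left[1-\frac{k(1-\mu^2y)}{k-\delta}\right]^2 .
\end{equation}
If $\mu^2y\le4/5$ the positive term is less than $1$. Otherwise the
square bracket exceeds $11/15$, and its square exceeds $1/2$. In both
cases the right-hand side is negative. Hence $W$ has a single peak,
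which by~(\ref{slope}) lies at $f>1/4$.

\section{Boundary Conditions and Transmission}
\label{sec-bc}

The system~(\ref{normal}) is real, so complex conjugation reverses the
conserved current $2\im(U^*V)$. For a solution with current $\pm1$ we
form
\begin{equation}
S=(S_0,S_1,S_2)=\bigl(|U|^2+|V|^2,\ |U|^2-|V|^2,\ 2\re(U^*V)\bigr).
\end{equation}
This vector satisfies $S_0^2-S_1^2-S_2^2=1$ and
\begin{equation}
\partial_sS_0=2WS_1,\qquad \partial_sS_1=2(WS_0+S_2),\qquad
\partial_sS_2=-2S_1 .
\label{stokes}
\end{equation}
Thus $S$ is a point of the hyperbolic plane, and the evolution
preserves distances. For positive current, $V/U$ is the same point in
the upper half-plane model. This picture of one-dimensional scattering
is reviewed in~\cite{SMBC}.

Where $W<1$, equation~(\ref{stokes}) is a rotation about the centre
$(1,0,-W)/\sqrt{1-W^2}$. The centre lies on a fixed geodesic, at
distance $\artanh W$ from $o=(1,0,0)$. The distance of any solution
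from the centre can therefore change no faster than $\artanh W$ does.
Solutions started at the centre at $s=s'$ consequently converge as
$s'\to\pm\infty$. Their limits $S^\pm$ are the unique solutions that
tend to $o$ at $\pm\infty$.

The wave that is ingoing at the horizon is $S^-$. At infinity its
incident and reflected fluxes are $(S_0^-\pm1)/2$. If $D$ is the
constant distance between $S^-$ and $S^+$, it follows that
\begin{equation}
T_\kappa=\frac{2}{1+S_0^-(\infty)}=\sech^2(D/2).
\label{TD}
\end{equation}
When $W_{\max}<1$ the centre travels a total distance
$2\artanh W_{\max}$, which bounds $D$. This gives our first estimate, a
Dirac analogue of a bound of Visser~\cite{vis},
\begin{equation}
T_\kappa\ge1-W_{\max}^2 .
\label{over}
\end{equation}

The second estimate comes from the identity
\begin{equation}
\partial_s\left(\frac{S_0-1}{W}+S_2\right)
=-\frac{S_0-1}{W^2}\,\partial_sW .
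\end{equation}
Near the horizon $S^-$ is within $2\artanh W$ of $o$, so the bracket
tends to zero there. Hence
\begin{equation}
1\le S_0^-\le1-WS_2^-\quad\text{and}\quad S_2^-\le0
\qquad\text{to the left of the peak.}
\label{sign}
\end{equation}
The same argument applies to $S^+$ to the right of the peak.

The third estimate controls tunnelling. Suppose that $W>1$ precisely on
$(s_-,s_+)$. For $s\le s_-$, equation~(\ref{sign}) gives
$(S_1^-)^2\le2W|S_2^-|\le2WS_0^-$, and so
$|\partial_s(S_0^-)^{1/2}|\le\sqrt2\,W^{3/2}$. Now
$W\,ds=(k-\delta)\,d\tau$, and~(\ref{slope}) shows that
$\partial_\tau\ln W\le-1/7$ once $\tau$ exceeds an absolute constant.
Therefore $\int_{W\le1}W^{3/2}ds\le Ck$. We conclude that
$|S_1^-(s_-)|\le Ck$, and likewise $|S_1^+(s_+)|\le Ck$. Inside the
barrier,
\begin{equation}
\partial_sS_1\ge2\sqrt{W^2-1}\,\sqrt{S_0^2-S_2^2}
=2\sqrt{W^2-1}\,\sqrt{1+S_1^2}.
\end{equation}
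So $\arsinh S_1^-$ increases across the barrier by at least
$2\mathcal I$, where $\mathcal I=\int_{W>1}\sqrt{W^2-1}\,ds$. But
$\arsinh S_1$ is the signed distance from the geodesic $S_1=0$.
Comparing $S^-$ with $S^+$ at $s_+$ gives
$D\ge2\mathcal I-2\arsinh(Ck)$, and hence
\begin{equation}
T_\kappa\le Ck^2e^{-2\mathcal I}.
\label{under}
\end{equation}

\section{Absorption at Low Energy}
\label{sec-low}

In this section $k=1$, and primes denote $\tau$-derivatives. We show
that
\begin{equation}
T_{\pm1}>p\,(E\pm m)\qquad\text{whenever } E^2\le1/17,
\label{low}
\end{equation}
and that the ratio of the two sides tends to one as $E\to0$ at fixed
$v$. The method is to construct a quadratic form that decreases
outwards, in the manner of Sonin's theorem~\cite{sze}.

Put $t=e^{-\tau}$, so that $r=(1+t)^2/2t$ and $z=(1-t)/(1+t)$. Let
$\hat a=t^2a$ and $\hat b=b/t^2$. Their ratio $\Lambda=\hat b/\hat a$
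is increasing, since $\Lambda'/\Lambda=4-\mu y$. For the ingoing
solution define $P_1=2t^2|u_1|^2$, $P_2=2|u_2|^2/t^2$ and $X=2S_2^-$.
Then
\begin{equation}
P_1'=\hat aX,\qquad P_2'=-\hat bX,\qquad X'=2\hat aP_2-2\hat bP_1,
\label{PPX}
\end{equation}
with $(P_1,P_2,X)=(1,1,0)$ at the horizon. Away from the horizon we use
the form
\begin{equation}
F=(1+g^2\Lambda)P_1+g^2P_2+gX,\qquad g=\int_\tau^\infty\hat a\,d\tau .
\end{equation}
It satisfies
\begin{equation}
F\ge g^2\Lambda P_1>0,\qquad F'=g^2\Lambda P_1\,(\ln g^4\Lambda)'.
\label{Fprime}
\end{equation}

To find the sign of $F'$, write $\hat a=t\mathcal A(t)$ with
$\mathcal A=\frac12E(1+t)^2(1/z+\mu)$. The Taylor coefficients of
$\mathcal A$ are positive, so it is convex, and
$g=\int_0^t\mathcal A\,dt\le\frac12t[\mathcal A(t)+\mathcal A(0)]$.
Thus
\begin{equation}
\frac{4\hat a}{g}-4\ge2\left(1-\frac{\mathcal A(0)}{\mathcal A(t)}\right)
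\ge\frac{2(1-z)}{1+\mu z}>-\mu y .
\end{equation}
The last step uses $-\mu(1+z)\le1-\mu z$. It follows that
$(\ln g^4\Lambda)'=4-\mu y-4\hat a/g<0$, and $F$ is strictly
decreasing. At infinity $g\sim\frac12E(1+\mu)t$, which gives
$F(\infty)=\epsilon S_0^-(\infty)$ with
\begin{equation}
\epsilon=\tfrac12pE(1+\mu)\le\tfrac{3\sqrt3}{8}E^2<0.65E^2 .
\end{equation}
By~(\ref{TD}),
\begin{equation}
T_{\pm1}=\frac{p\,(E\pm m)}{F(\infty)+\epsilon}.
\label{TF}
\end{equation}
We must therefore prove that $F(\infty)<1-\epsilon$.

Because $g$ diverges at the horizon, we change the form inside the
point $\tau_1$ where $t=1/3$ and $z=1/2$. By~(\ref{sign}), $X\le0$
throughout $[0,\tau_1]$. With $g_1=g(\tau_1)$ and
$\Lambda_1=\Lambda(\tau_1)$, set
\begin{equation}
C_1(\tau)=1+g_1^2\Lambda_1-2g_1\int_\tau^{\tau_1}\hat b\,d\tau,\qquad
C_2(\tau)=g_1(2g-g_1).
\end{equation}
The form $C_1P_1+C_2P_2+g_1X$ equals $F$ at $\tau_1$, and its
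derivative is $\hat a(C_1-\Lambda C_2)X$.

We estimate the coefficients on $[\tau_*,\tau_1]$, where $\tau_*$
corresponds to $t=3/5$ and $z=1/4$. Let $\varphi=t^4(1+\mu z)$, so that
$\Lambda\varphi=1-\mu z$ and $-\varphi'\ge7\varphi/2$. Direct
integration gives
\begin{equation}
g_1=E\left(4\ln\frac32-\frac{104}{81}+\frac{37\mu}{162}\right).
\end{equation}
The first two terms in the bracket sum to a number between $0.337$ and
$0.338$, so
\begin{equation}
\tfrac{37}{162}E(1+\mu)\le g_1\le\tfrac{31}{81}E(1+\mu/2)
=31E\varphi(\tau_1).
\label{g1}
\end{equation}
The ratio $2\hat a/(E\varphi)=(1+1/t)^3/(1-t)$ is log-convex in $t$,
and is at most $96$ at the two endpoints. Hence
$2\hat a\le-31E\varphi'$. Integrating inwards from $\tau_1$ we obtain
\begin{equation}
2g-g_1\le31E\varphi\qquad\text{on }[\tau_*,\tau_1].
\label{Gbound}
\end{equation}
On this interval $(1+\mu/2)(1-\mu z)\le9/8$ and $\varphi\le81/500$.
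Equations~(\ref{g1}) and~(\ref{Gbound}) then give
$\Lambda C_2<13.35E^2$ and $C_2<2.89E^2$. For $E^2\le1/17$ we conclude
that
\begin{equation}
(1+\Lambda)C_2+\epsilon<1\qquad\text{on }[\tau_*,\tau_1].
\label{small}
\end{equation}

Next, the integral $\int_{\tau_*}^{\tau_1}\hat b\,d\tau$ is linear in
$\mu$. Its values at $\mu=1$ and $\mu=-1$ are $E$ times
\begin{equation}
\int_{1/3}^{3/5}\frac{(1+t)^2dt}{t^3(1-t)}=\frac{64}{9}+4\ln3,\qquad
\int_{1/3}^{3/5}\frac{(1+t)^2dt}{t^4(1-t)}=\frac{1792}{81}+4\ln3 .
\end{equation}
These numbers exceed $23/2$ and $53/2$, so twice the integral exceeds
$(38-15\mu)E$. At $\tau_*$, using~(\ref{g1}) and~(\ref{Gbound}) again,
\begin{equation}
\frac{C_1+C_2+\epsilon-1}{g_1E}
<31\Bigl(1-\frac\mu2\Bigr)+4.02\Bigl(1+\frac\mu4\Bigr)+2.2-(38-15\mu)<0 .
\end{equation}
At $\tau_1$ the left-hand side is positive. Let $\tau_0$ be its largest
zero in $(\tau_*,\tau_1)$.

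On $[\tau_0,\tau_1]$ we have $C_1\ge1-\epsilon-C_2>\Lambda C_2$
by~(\ref{small}), so $C_1P_1+C_2P_2+g_1X$ is nonincreasing. At $\tau_0$
we discard the nonpositive term $g_1X$, and on $[0,\tau_0]$ we use
$C_1(\tau_0)P_1+C_2(\tau_0)P_2$. Its derivative is
$\hat a[C_1(\tau_0)-\Lambda C_2(\tau_0)]X$, which is nonpositive
because $\Lambda\le\Lambda(\tau_0)$ there. Altogether,
\begin{equation}
F(\infty)<F(\tau_1)\le C_1(\tau_0)+C_2(\tau_0)=1-\epsilon,
\end{equation}
which proves~(\ref{low}).

Finally, let $E\to0$ at fixed $\mu$. By~(\ref{stokes}) the distance of
$S^-$ from $o$ is at most $2\int W\,ds\le5\tau/2$. So
$(P_1,P_2,X)=(1,1,0)+O(\tau)$ for small $\tau$, uniformly in $E$. On
compact subsets of $\tau>0$ the functions $\hat a$, $\hat b$ and $g$
are $O(E)$. Hence $F(\tau)\to1$ at each fixed $\tau>0$.
Equation~(\ref{Fprime}) also gives
\begin{equation}
\frac{(g^4\Lambda)(\infty)}{(g^4\Lambda)(\tau)}
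\le\frac{F(\infty)}{F(\tau)}\le1 .
\end{equation}
The left-hand side is independent of $E$ and tends to one as
$\tau\to\infty$. Thus $F(\infty)\to1$, and~(\ref{TF}) yields
\begin{equation}
T_{\pm1}\sim p\,(E\pm m)\qquad(E\to0,\ v\text{ fixed}).
\label{lowlimit}
\end{equation}

\section{Absorption at Short Wavelength}
\label{sec-high}

Let $h=1/L$, $\lambda=hk$ and $\hat w=Lw/E$. We use the coordinate
$x=hs$, with its origin at $r_c$, so that $dx=d\tau/\hat w$. Primes now
denote $x$-derivatives. Eliminating $V=hU'-WU$ from~(\ref{normal})
leaves
\begin{equation}
h^2U''+QU=0,\qquad Q=1-W^2-hW',\qquad W=(\lambda-h\delta)\hat w .
\label{schr}
\end{equation}

To describe the top of the barrier, put $\xi=r_c/r-1$, $f_c=f(r_c)$ and
\begin{equation}
j=\frac{2(r_c-3)}{r_c-2},\qquad l=\frac{6-r_c}{r_c-2},\qquad
\vartheta=\frac{2}{6-r_c},\qquad d=\pm\frac\gamma2 ,
\end{equation}
where $d$ has the sign of $\kappa$. With
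$\Pi=1+j\xi-l\xi^2(1+\vartheta\xi)$ we have, exactly,
\begin{equation}
\hat w^2=\frac{\Pi}{1+j\xi},\qquad
\delta=d\,\frac{1+\xi}{1+j\xi},\qquad
\frac{d\xi}{d\tau}=-\sqrt{f_c\Pi}.
\label{local}
\end{equation}
Since $f_cl=\beta^2$, it follows that $1-\hat w^2=\beta^2x^2+O(x^3)$.
As functions of $x$, $\hat w$ and $\delta$ depend only on $\mu$. They
are holomorphic in a fixed disc and continuous in $\mu$ on the closed
interval $[-1,1]$, where $\beta^2\ge1/2$. All local estimates are
therefore uniform in $v$.

We also need uniform control on the whole real line. The function
$\zeta=1/(r\rho)$ is at most $(2r)^{-1/2}$, and $w=z\zeta$. We have
\begin{equation}
\partial_\tau z=\tfrac12(1-z^2),\quad
\partial_\tau y=-zy(1-\mu^2y),\quad
\partial_\tau\zeta=-z\zeta(1-\tfrac12\mu^2y).
\end{equation}
For bounded $\lambda$, each $x$-derivative of $W$ of positive order is
thus $z\zeta^2$ times a polynomial in $z,y,\zeta$ with bounded
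coefficients. As $z\zeta^2dx=(E/L)\zeta\,d\tau$, these derivatives are
bounded and integrable, uniformly in $v$.

We use phase-integral approximations of arbitrary order~\cite{FF}. Fix
$N\ge1$, and truncate the formal solution of
$q^2=Q+h^2q^{1/2}(q^{-1/2})''$ after the term in $h^{2N}$:
\begin{equation}
q=Q^{1/2}+h^2\,\frac{5Q'^2-4QQ''}{32\,Q^{5/2}}+\cdots .
\label{q}
\end{equation}
Where $Q$ is bounded away from zero, the residual
$\Delta=Q-q^2+h^2q^{1/2}(q^{-1/2})''$ is $O(h^{2N+2})$, and each of its
terms contains a derivative of $Q$. Put $\Phi=h^{-1}\int q\,dx$. The
Liouville--Green theorem~\cite[ch.~6, Theorems 2.2 and 11.1]{olv}
applies on any path along which $|e^{\pm i\Phi}|$ is nondecreasing. It
provides an exact solution
\begin{equation}
U=q^{-1/2}e^{\pm i\Phi}(1+\varepsilon),\qquad
|\varepsilon|+|d\varepsilon/d\Phi|\le C(e^{\mathcal V}-1),
\label{LG}
\end{equation}
where $\mathcal V=h^{-1}\int|\Delta/q|\,|dx|$ is taken from the start
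of the path. On all the paths below, including the infinite ones, the
preceding estimates give $\mathcal V=O(h^N)$.

Choose a small radius $x_0$, then a small $\eta>0$, and take
$|\lambda-1|\le\eta$ and $h$ small. Then $Q\ge c$ for real
$|x|\ge x_0$. On the circle $|x|=x_0$ the function $q$ is
single-valued, and we take the branch for which $q/(\beta x)$ is
$C^1$-close to $1$. Define the real quantity $\nu$ by
\begin{equation}
h\nu=\mathcal N(\lambda,h)=\frac{i}{2\pi}\oint_{|x|=x_0}q\,dx .
\label{nu}
\end{equation}
The function $\mathcal N$ is analytic near $(1,0)$ and vanishes there.

Set $\Phi(x_0)=0$ and follow the semicircle $x=x_0e^{i\theta}$,
$0\le\theta\le\pi$. On it $h\,\partial_\theta\im\Phi=\re(xq)$ is
$C^1$-close to $\beta x_0^2\cos2\theta$. So $\im\Phi$ rises to a
maximum at some $\theta_1$, falls to a minimum at $\theta_2>\theta_1$,
and then rises again. Starting at $\theta_1$, equation~(\ref{LG}) with
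the upper sign describes a solution $U_+$ on $[0,\theta_2]$. Starting
at $\theta_2$, the lower sign describes a solution $U_-$ on
$[\theta_1,\pi]$. Both solutions extend holomorphically to the disc.

We evaluate their Wronskian on the common arc, and their currents
$J_\pm=h\im(U_\pm^*U_\pm')$ at $\pm x_0$. Up to factors $1+O(h^N)$,
\begin{equation}
h|U_+U_-'-U_-U_+'|=2,\qquad J_+=1,\qquad
J_-=e^{2\im\Phi(-x_0)}=e^{-2\pi\nu}.
\end{equation}
The last equality uses $q(x^*)=q(x)^*$. By the distance formula in the
upper half-plane, the distance $\tilde D$ between these two solutions
satisfies
\begin{equation}
\sinh^2(\tilde D/2)=\frac{h^2|U_+U_-'-U_-U_+'|^2}{4J_+J_-}
=e^{2\pi\nu}\bigl(1+O(h^N)\bigr).
\end{equation}
Now apply~(\ref{LG}) on the real half-lines $\pm x\ge x_0$, starting
from $\pm\infty$. This produces the solutions $S^\pm$. Their values of
$V/U=hU'/U-W$ at $\pm x_0$ agree with those of $U_\pm$ to $O(h^N)$, and
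the imaginary parts are bounded away from zero. Hence
$D=\tilde D+O(h^N)$.

For $\lambda\le1-\eta$ we have $Q\ge c$ on the entire real line, and a
single use of~(\ref{LG}) gives $D=O(h^N)$. For $\lambda\ge1+\eta$ we
have $W\ge1+\eta/2$ on a $\tau$-interval of fixed length, so
$\mathcal I\ge ck$. Combining these facts with~(\ref{TD})
and~(\ref{under}) we obtain, uniformly in $v$,
\begin{equation}
T_\kappa=\begin{cases}
1+O(h^N),&\lambda\le1-\eta,\\
(1+e^{2\pi\nu})^{-1}+O(h^N),&|\lambda-1|\le\eta,\\
O(k^2e^{-ck}),&\lambda\ge1+\eta .
\end{cases}
\label{edge}
\end{equation}
The middle line has the Fermi form familiar from WKB treatments of
barriers~\cite{FF,IW,GKR}.

It remains to expand $\mathcal N$ to second order in $\lambda-1$ and
$h$. The term $-hW'$ in $Q$ contributes
$\frac12h\,(\arcsin\sqrt{1-W^2})'$ to $q$ at first order, and this
integrates to zero. After an integration by parts, the terms of second
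order combine to give
\begin{equation}
\oint q\,dx=\oint\left[(1-W^2)^{1/2}
-\frac{h^2W'^2}{8(1-W^2)^{5/2}}\right]dx+O(h^3).
\end{equation}
Define $\chi\approx\beta x$ by
$\chi^2=\hat w^{-2}-1=l\xi^2(1+\vartheta\xi)/\Pi$, and let
$\Xi=(\lambda-h\delta)^2-1$. Then $1-W^2=\hat w^2(\chi^2-\Xi)$.
Expanding on the contour, we find up to third-order terms
\begin{equation}
\mathcal N=\Res_{\xi=0}\left[\frac{\Xi}{2\chi}+\frac{\Xi^2}{8\chi^3}
+\frac{h^2(\partial_\tau\chi)^2}{8\chi^3(1+\chi^2)}\right]d\tau .
\label{res}
\end{equation}
From~(\ref{local}),
\begin{align}
\frac{d\tau}{\chi^3}&=
\frac{\Pi\,d\xi}{\beta l\,\xi^3(1+\vartheta\xi)^{3/2}},\nn\\
(\partial_\tau\chi)^2&=\beta^2(1+\vartheta\xi)
\left[1+\frac{\vartheta-j}{2}\xi
+\Bigl(l+\frac{j^2-\vartheta^2}{2}\Bigr)\xi^2+O(\xi^3)\right]^2 .
\end{align}
Let $R_0,\dots,R_3$ be the residues of $\beta l\,d\tau/\chi^3$
multiplied by $1$, $\delta-d$, $(\delta-d)^2$ and
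$(\partial_\tau\chi)^2/(1+\chi^2)$ respectively. They are
\begin{align}
R_0&=-l-\tfrac32j\vartheta+\tfrac{15}8\vartheta^2,&
R_1&=-\tfrac32d(1-j)\vartheta,\nn\\
R_2&=d^2(1-j)^2,&
R_3&=\beta^2\left(\tfrac14j^2+\tfrac12j\vartheta
-\tfrac78\vartheta^2\right).
\end{align}
With $\Xi_c=(\lambda-hd)^2-1$, equation~(\ref{res}) becomes
\begin{equation}
2\beta h\nu=\Xi_c+\frac{1}{4l}
\left[\Xi_c^2R_0-4h\Xi_cR_1+h^2(4R_2+R_3)\right]+\cdots .
\end{equation}
In particular $\partial_\lambda\mathcal N(1,0)=1/\beta$. Taking $\eta$
small enough, we may assume that $\partial\nu/\partial k$ lies between
two positive constants. Solving for $k$ at fixed $\nu$ gives
\begin{equation}
k=L\pm\frac\gamma2+\beta\nu+\frac{c_0\pm c_1\nu+c_2\nu^2}{L}+O(L^{-2}),
\label{K}
\end{equation}
where $c_0=-(4R_2+R_3)/8l$, $\pm c_1=\beta R_1/l$ and
$c_2=-\beta^2(l+R_0)/2l$. On substituting $r_c=6/(1+\beta^2)$ these
reduce to
\begin{align}
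c_0&=\frac{(1+\beta^2)(14-47\beta^2+47\beta^4)}{1728\,\beta^4},\nn\\
c_1&=-\frac{\gamma(1+\beta^2)(2\beta^2-1)}{12\,\beta^3},\label{c}\\
c_2&=-\frac{(1+\beta^2)(10-31\beta^2+31\beta^4)}{144\,\beta^4}.\nn
\end{align}

\section{Results}
\label{sec-results}

We can now prove the bound~(\ref{bound}). By~(\ref{sum}) it is
equivalent to $\sum|\kappa|T_\kappa>2pE$. There are three ranges of
energy to consider.

For $E^2\le1/17$ it follows by adding the two cases of~(\ref{low}).

For $1/17\le E^2\le1/4$ the mode $\kappa=1$ suffices. In this mode
\begin{equation}
E^2W^2=\tfrac14f(1-f)\,y\,(1-\mu y/4)^2 .
\end{equation}
If $\mu\ge1/2$, then $y(1-\mu y/4)^2\le49/64$ and $E^2W^2\le49/1024$.
If $0\le\mu\le1/2$, then $y\le\frac43(1-f)$ and $E^2W^2\le4/81$. Both
numbers are below $1/20$, so~(\ref{over}) gives $T_1>1-1/(20E^2)$. This
concave function of $E^2$ exceeds $2E^2$ at both ends of the range, and
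hence throughout it.

For $E^2\ge1/4$ we have $L\ge4E\ge2$. The modes with $\kappa>0$ have
$W_{\max}\le k/L$. Put
$\omega=\lfloor L\rfloor(\lfloor L\rfloor+1)/2L^2$, which lies between
$1/3$ and $3/4$. Then~(\ref{over}) gives
\begin{equation}
\sum_{\kappa>0}\kappa T_\kappa
\ge\sum_{k\le L}k\left(1-\frac{k^2}{L^2}\right)
=L^2\omega(1-\omega)\ge3E^2>2pE .
\end{equation}

To see that the bound is sharp, let $E\to0$ at fixed $v$. Integrating
$W-1$ over $3\le r\le1/E$, where $d\tau\ge dr/r$ and $ds\le3E\,dr$,
shows that $\mathcal I\ge(k-\frac14)\ln(1/3E)-3$. By~(\ref{under}),
$T_\kappa\le Ck^2(3E)^{2k-1/2}$. The modes with $k\ge2$ therefore
contribute $O(E^{7/2})$ in total, and~(\ref{lowlimit}) gives
$\sum|\kappa|T_\kappa\sim2pE$, in agreement with Unruh's approximation.
This establishes our first result.

\medskip\noindent
\textit{For all $M>0$ and $E>m\ge0$ the cross section satisfies
$\sabs>2\pi M^2/v$. At each fixed $v$, the ratio of the two sides tends
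to one as $ME\to0$. In particular the infimum of $\sabs$ over all
masses and energies is $2\pi M^2$, and it is never attained.}
\medskip

We turn to large $L$, and treat each sign of $\kappa$ separately.
Regard $\nu$ as a function of a real variable $K$ in place of $k$, and
define the weight
\begin{equation}
\mathcal P(K)=\frac\pi2\sech^2(\pi\nu)\,\frac{\partial\nu}{\partial K},
\qquad|K-L|\le\eta L .
\end{equation}
By~(\ref{edge}), $T_\kappa=\int_{K\ge k}\mathcal P\,dK+O(h^N)$ for all
$k\le(1+\eta)L$, and the higher modes are exponentially small. Hence
\begin{equation}
\sum_{k\ge1}kT_\kappa=\int\mathcal G(K)\,\mathcal P(K)\,dK+O(h^{N-2}),
\label{average}
\end{equation}
where $\mathcal G(K)=\sum_{1\le k\le K}k$. The Fourier series of the
first two Bernoulli polynomials give, for non-integer $K$,
\begin{equation}
\mathcal G(K)=\frac{K^2}2-\frac1{12}+\sum_{n\ge1}
\left[\frac{K\sin2\pi nK}{\pi n}+\frac{\cos2\pi nK}{2\pi^2n^2}\right].
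\label{G}
\end{equation}

Write $K=L+Y$, so that $\nu=h^{-1}\mathcal N(1+hY,h)$. The
$h$-derivatives of $\nu$ and $\partial_Y\nu$ grow at most polynomially
in $Y$, while $|\nu|\ge c|Y|-C$. Taylor's theorem then gives
\begin{equation}
\mathcal P=\sum_{i<N}h^i\,\mathcal P_i(Y)+O(h^Ne^{-c|Y|}),
\end{equation}
with exponentially decaying $\mathcal P_i$ that are independent of $L$.
By~(\ref{G}), $\mathcal G(L+Y)$ is a quadratic in $L$ whose
coefficients have period one in $L$ and polynomial growth in $Y$. Since
$N$ is arbitrary, (\ref{average}) has a complete expansion in powers of
$1/L$ with periodic coefficients.

To evaluate the first terms we return to the variable $\nu$ and
insert~(\ref{K}) into~(\ref{G}). Averages with the weight
$\frac\pi2\sech^2\pi\nu$ follow from
\begin{equation}
\langle e^{2iu\nu}\rangle=\psi(u)=\frac{u}{\sinh u}
\end{equation}
and its derivatives. In particular $\langle\nu\rangle=0$ and
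$\langle\nu^2\rangle=1/12$. Summed over both signs, the first two terms
of~(\ref{G}) give
\begin{equation}
L^2+\frac{\gamma^2}{4}+\frac{\beta^2}{12}+2c_0+\frac{c_2}{6}-\frac16
+O(L^{-1}).
\end{equation}
This simplifies on using~(\ref{c}) and $2\gamma^2=1-\beta^2$. With
$\Theta=2\pi n(L\pm\gamma/2+\beta\nu)$, the $n$th harmonic contributes
the average of
\begin{equation}
\frac{L\pm\gamma/2+\beta\nu}{\pi n}\sin\Theta
+\left[2(c_0\pm c_1\nu+c_2\nu^2)+\frac1{2\pi^2n^2}\right]\cos\Theta
\end{equation}
to the same order. Adding the two signs gives our second result.

\medskip\noindent
\textit{There are bounded functions $A_i(L,v)$, of period one in $L$,
such that for every $N$}
\begin{equation}
\frac{\sabs}{\scl}=1+\sum_{i=1}^N\frac{A_i}{L^i}+O(L^{-N-1})
\qquad(L\to\infty),
\label{expansion}
\end{equation}
\textit{uniformly for $0<v\le1$. The first two are}
\begin{align}
A_1&=2\beta\sum_{n\ge1}
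\frac{\cos n\pi\gamma}{\sinh n\pi\beta}\,\sin2\pi nL,
\label{A1}\\
A_2&=-\frac{(1+\beta^2)^2(5\beta^2-1)}{216\,\beta^4}
+\sum_{n\ge1}B_n\cos2\pi nL,
\label{A2}
\end{align}
\textit{where}
\begin{equation}
B_n=\left[\frac{\gamma\psi}{n\pi}+2c_1\psi'\right]\sin n\pi\gamma
+\left[\frac{\psi-n\pi\beta\psi'}{n^2\pi^2}+4c_0\psi-c_2\psi''\right]
\cos n\pi\gamma .
\end{equation}
\textit{Here $\psi(u)=u/\sinh u$ and its derivatives are evaluated at
$u=n\pi\beta$. The parameters are given in~(\ref{orbit}),
(\ref{betagamma}) and~(\ref{c}).}

\section{Discussion}

Equation~(\ref{expansion}) proves the approach to the classical limit
seen in~\cite{DLDH}, and gives the oscillations about it explicitly. At
fixed speed the particle mass enters only through $L$. The departure
from the equivalence principle therefore consists of an oscillation of
relative size $1/L$ and a smooth shift of relative size $1/L^2$.

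The new feature of~(\ref{A1}) is the factor $\cos n\pi\gamma$. The
damping by $\sinh n\pi\beta$ already occurs for massless
scalars~\cite{GKR}, and the parameters $L$ and $\beta$ for massive
ones~\cite{BODC}. By~(\ref{K}), the two spin orientations have capture
thresholds at $L\pm\gamma/2$. The splitting is comparable to the
spacing of the partial waves, so it alters the oscillation at leading
order. Equivalently, $\cos n\pi\gamma$ is half the trace of the spinor
rotation accumulated in $n$ revolutions. Trace factors of this kind are
known from the work of Bolte \& Keppeler~\cite{BK} on the semiclassical
spectrum of the Dirac equation in electromagnetic fields.

For a massless particle $\gamma=0$ and $\beta=1$, and the two spin
states oscillate in phase. The constant in~(\ref{A2}) is then $-2/27$.
This agrees with the smooth correction found for bosons in~\cite{OEH},
if the spin in that formula is set to one half. For a slow particle
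$\gamma\to1/2$, $\beta^2\to1/2$ and $L\to4\alpha$. The constant becomes
$-1/16$, and it is negative at all intermediate speeds. In the slow
limit every odd harmonic disappears from~(\ref{A1}), leaving
\begin{equation}
A_1\to\sqrt2\sum_{n\ge1}
\frac{(-1)^n\sin16\pi n\alpha}{\sinh(\sqrt2\,\pi n)}.
\end{equation}
The period in $\alpha$ is $1/8$, where it would be $1/4$ without
precession. The dominant harmonic is smaller by a factor
$2\cosh(\pi/\sqrt2)\approx9.3$. The cause can be read
from~(\ref{normal}). At $v=0$ the shift $\delta$ is exactly $\pm1/4$,
so $k-\delta$ runs through the evenly spaced values
$3/4,5/4,7/4,\ldots$. The odd harmonics reappear in $A_2$.

The two results differ in scope. The bound~(\ref{bound}) holds at every
coupling and energy. The expansion~(\ref{expansion}) is asymptotic, and
we have not evaluated the constants in its remainder, so we make no
claim about its numerical accuracy when $L$ is of order one.

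\end{document}
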